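\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}
\title{Minimax Excess Risk of Learning\\ the Kalman Predictor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kalman filter is the optimal predictor of the output of a known linear Gaussian system. When the system is unknown, a predictor has to be learned from the output itself, and its quality is measured by its excess risk over the Kalman filter. Existing guarantees depend on the stability margin or the spectrum of the filter. We determine the minimax excess risk without such conditions. For stationary systems with $k\geq2$ hidden states, a scalar output and $n\geq3k^2$ observations, it equals $(k^2+k\log n)/n$ up to absolute constants, both in Kullback--Leibler divergence and in truncated squared error. The system matrices and the noise covariances are all unknown, and poles and zeros may be arbitrarily close to the unit circle and to each other. In particular, the parametric rate $1/n$ is unattainable already with two hidden states, and the logarithm multiplies $k$ rather than $k^2$. The rate is attained by a mixture of empirical Bayes regressions.
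\end{abstract}

\begin{IEEEkeywords}
Kalman filter, State-space models, Minimax prediction, Excess risk, Empirical Bayes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{rediction} of the next output of a dynamical system is a basic task in filtering, control and time series analysis. For a known linear Gaussian state-space model it is solved by the Kalman filter, see, e.g., \cite{AM79}. For a fixed unknown model that is regular and identifiable, the calculation behind Akaike's criterion \cite{A74} gives an excess logarithmic loss of $1/(2n)$ per parameter after $n$ observations. This calculation is not uniform over the model class.

For finite samples, predictors with polylogarithmic regret against the Kalman filter have been obtained in \cite{TP23,G20,Y26}, see also \cite{K19}. These results rely on exponential forgetting in the filter, and the bounds depend on its rate. The case of a marginally stable filter is raised as a problem in \cite{G20}. It is treated in \cite{R20} when the filter has real eigenvalues. These works cover vector outputs and use efficient algorithms, but they do not identify the best risk achievable over all systems of a given order.

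For processes with finitely many states, the corresponding question has been answered. The minimax Kullback--Leibler (KL) risk of predicting the next symbol is of order $(\log\log n)/n$ for two-state Markov chains \cite{F16}, and $(k^2/n)\log(n/k^2)$ for $k\geq3$ states \cite{HJW23}. The closest work to ours is \cite{HJW24}. It finds the rate for hidden Markov models, which is $(k^2/n)\log n$ for $k$ hidden states, a fixed alphabet and large $n$. None of these results needs a mixing condition.

The upper bound in \cite{HJW24} is the sum of the redundancy of the model class and a memory term, the latter being controlled by the entropy of the hidden state. For linear Gaussian systems, neither the redundancy nor the information carried by the state is bounded over the class. The lower bound in \cite{HJW24} uses a state in which the process rests for a random time, and a Gaussian process has no such state. To our knowledge, the minimax rate for linear Gaussian systems with a hidden state was not known, even for two states.

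In this paper, we find this rate for a scalar output. Our contributions are as follows.
\begin{enumerate}
\item We construct a predictor whose KL risk is $O((k^2+k\log n)/n)$ for every stationary system with $k$ states. The constant is absolute.
\item We show that a cost of order $(k\log n)/n$ is unavoidable for every $k\geq2$. It is caused by weak resonances buried in measurement noise.
\item We match the upper bound jointly in $k$ and $n$, for both density prediction and point prediction.
\end{enumerate}

Section \ref{sec:problem} formulates the problem and states the main result. Section \ref{sec:upper} constructs the predictor, and Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:conclusion} concludes. All proofs are collected in Appendix A.

\textbf{Notation.} We write $Y_s^t=(Y_s,\ldots,Y_t)^\top$ and $Y^t=Y_1^t$. The backward shift is $B$, so that $BY_t=Y_{t-1}$. A process has spectral density $f$ if its covariance at lag $u$ is $\int_{-\pi}^{\pi}e^{iu\omega}f(\omega)\,d\omega/2\pi$. KL divergence, differential entropy and mutual information are denoted by $D$, $h$ and $I$, and logarithms are natural. The conjugate transpose is $(\cdot)^*$, and the Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

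\section{Prediction of Unknown State-Space Models}\label{sec:problem}

Consider the model
\begin{align}\label{eq:ss}
x_{t+1}=Ax_t+w_t,\qquad Y_t=\mathbf{c}^\top x_t+v_t,
\end{align}
with hidden state $x_t\in\R^k$ and output $Y_t\in\R$.

\begin{assumption}\label{asp}
The eigenvalues of $A$ lie in the open unit disc. The pairs $(w_t,v_t)$ are independent and identically distributed centered Gaussian vectors with an arbitrary covariance matrix. The process is stationary, and $Y_t$ is not identically zero.
\end{assumption}

Let $\cP_k$ be the set of output laws allowed by Assumption \ref{asp}. Put $a(z)=\det(\mathbf{I}-zA)$. Then $W_t=a(B)Y_t$ is a moving average of order at most $k$. By the Fej\'er--Riesz theorem, its spectral density is $\sigma^2|b(e^{i\omega})|^2$, where $\sigma>0$ and
\begin{align}\label{eq:b}
b(z)=\prod_{j=1}^k(1-\zeta_jz),\qquad|\zeta_j|\leq1,
\end{align}
has real coefficients. Equivalently, for some $\theta_0\in\R^k$,
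\begin{align}\label{eq:reg}
Y_t=\theta_0^\top(Y_{t-1},\ldots,Y_{t-k})^\top+W_t.
\end{align}
By Kolmogorov's formula \cite[Section 5.8]{BD91}, $\sigma^2$ is the variance of $Y_t$ given its infinite past.

\subsection{Excess risks}

Under $P\in\cP_k$, the law of $Y_{n+1}$ given $Y^n$ is $\cN(\mu_n,s_n^2)$, where $\mu_n$ and $s_n^2\geq\sigma^2$ are computed by the Kalman filter. We define
\begin{align*}
\cR_n(k)&=\inf_Q\sup_{P\in\cP_k}\E\,D\big(\cN(\mu_n,s_n^2)\,\|\,Q(\cdot|Y^n)\big),\\
\cE_n(k)&=\inf_{\hat y}\sup_{P\in\cP_k}\E\min\Big\{1,\frac{(\hat y(Y^n)-\mu_n)^2}{s_n^2}\Big\}.
\end{align*}
The infima are over conditional densities $Q$ and point predictors $\hat y$. They may depend on $k$ and $n$, but not on $P$.

\subsection{Motivating example}\label{subsec:example}

The laws in $\cP_k$ are described by $2k+1$ parameters, which suggests a risk of order $k/n$. The following informal argument shows why this is too optimistic.

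Let $k=2$, and let $Y_t$ be unit white noise plus a weak resonance with covariance $\alpha e^{-|u|/L}\cos\omega u$, where $\alpha L\ll1$. Knowing $\omega$ reduces the logarithmic loss by about $\alpha^2L$ per sample. There are about $L$ distinguishable values of $\omega$, so the resonance cannot be located before $n\alpha^2L$ reaches the order of $\log L$. With $L=\sqrt n$, the Kalman filter thus gains about $(\log n)/n$ from a component that the learner cannot find. This is related to the threshold effect in frequency estimation \cite{RB74}.

\subsection{Minimax rate}

\begin{theorem}\label{thm:main}
For all $k\geq2$ and $n\geq3k^2$,
\begin{align*}
c\,\frac{k^2+k\log n}{n}\leq\cE_n(k)\leq\frac92\,\cR_n(k)\leq C\,\frac{k^2+k\log n}{n}.
\end{align*}
\end{theorem}

\begin{remark}
The lower bounds use only systems in which $w_t$ and $v_t$ are independent. Hence Theorem \ref{thm:main} also holds for that subclass. The upper bound holds even against the steady-state Kalman filter that has seen the infinite past, see Corollary \ref{cor:upper}.
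\end{remark}

\section{A Predictor That Attains the Rate}\label{sec:upper}

We first predict a block of samples, conditionally on an initial segment. Fix integers $2k\leq m<N$, and index the data as $Y_{1-k},\ldots,Y_N$. Let $V_t\in\R^{t\times k}$ have entries $[V_t]_{s,j}=Y_{s-j}$, so that \eqref{eq:reg} reads $Y^t=V_t\theta_0+W^t$. We treat the moving average polynomial and the noise level as hyper-parameters.

\subsection{Fixed hyper-parameters}

Let $\beta(z)=\prod_{j=1}^q(1-\zeta_jz)$ be a real polynomial with $|\zeta_j|\leq1$. Let $\Gamma_t\succ0$ be the $t\times t$ covariance matrix with spectral density $|\beta(e^{i\omega})|^2$, and let $M_t$ be the inverse of its lower Cholesky factor. Then $M_t\Gamma_tM_t^\top=\mathbf{I}$, and $M_t$ is the leading block of $M_{t+1}$. Denote the $t$th rows of $M_NY^N$ and $M_NV_N$ by $\tilde y_t$ and $\tilde v_t^\top$, and put
\begin{align*}
G_t=V_t^\top\Gamma_t^{-1}V_t,\qquad\Lambda_t=\det\Gamma_t\,\det G_t.
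\end{align*}
Since $Y_{1-k}^N$ has a density, $G_t\succ0$ almost surely for $t\geq k$.

For $s>0$ and $\theta\in\R^k$, the function
\begin{align}\label{eq:lik}
\Big(\frac{\det\Gamma_m}{(2\pi s^2)^{N-m}\det\Gamma_N}\Big)^{1/2}
e^{-\sum_{t=m+1}^N(\tilde y_t-\theta^\top\tilde v_t)^2/2s^2}
\end{align}
is a conditional density of $Y_{m+1}^N$ given $Y_{1-k}^m$. Indeed, $\tilde y_t-\theta^\top\tilde v_t$ equals $(\det\Gamma_{t-1}/\det\Gamma_t)^{1/2}Y_t$ plus a function of earlier samples. Let $Q_{\beta,s}$ be the integral of \eqref{eq:lik} against the data-dependent prior
\begin{align}\label{eq:prior}
\theta\sim\cN(\hat\theta,\,ms^2G_m^{-1}),\qquad\hat\theta=G_m^{-1}V_m^\top\Gamma_m^{-1}Y^m.
\end{align}
This is a fractional posterior in the sense of \cite{OH95}.

The loss of $Q_{\beta,s}$ is governed by $\log(\Lambda_N/\Lambda_m)$. The matrices $G_t$ can be arbitrarily ill-conditioned and need not be close to their expectations. We therefore work with their determinants directly. The deterministic input is the following consequence of a construction of Hal\'asz \cite{H83}. Products of his polynomials are a known tool for exponential sums, see \cite{E17}.

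\begin{lemma}\label{lem:poly}
Let $z_1,\ldots,z_l$ lie on the unit circle, and let $t\geq l+q\geq1$. There is a complex polynomial $g$ of degree at most $t$ such that $g(0)=1$, $g(z_1)=\cdots=g(z_l)=0$ and
\begin{align*}
\max_{|z|=1}|g(z)\beta(z)|^2\leq\exp\big(8(l+q)^2/t\big).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:det}
For every $P\in\cP_k$ and all integers $t_2>t_1\geq k+q$,
\begin{align*}
\E\log\frac{\Lambda_{t_2}}{\Lambda_{t_1}}\leq8(k+q)^2\sum_{t=t_1}^{t_2-1}\frac1t+Ck\log(2k).
\end{align*}
\end{lemma}

Lemma \ref{lem:det} does not require any relation between $\beta$ and $P$.

\subsection{Unknown hyper-parameters}

Put $\epsilon=1/(kN)$. Let $\cK$ be the set of real polynomials of the form \eqref{eq:b} for which all $\zeta_j$ have real and imaginary parts in $\epsilon^2\mathbb{Z}$. It suffices to approximate the spectrum of $W_t$ from above.

\begin{lemma}\label{lem:net}
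We have $\log|\cK|\leq Ck\log N$. For every real $b$ as in \eqref{eq:b}, there is $\beta\in\cK$ with $|b|^2\leq e^{6/N}|\beta|^2$ on the unit circle.
\end{lemma}

The output variance can exceed $\sigma^2$ by an arbitrary factor. We locate $\sigma^2$ roughly by the residual
\begin{align*}
S=\min_{\theta\in\R^k}\|Y^{k+1}-V_{k+1}\theta\|^2.
\end{align*}

\begin{lemma}\label{lem:scale}
For every $P\in\cP_k$, $\E|\log(S/\sigma^2)|\leq Ck^2$.
\end{lemma}

Let $\pi_j$, $j\in\mathbb{Z}$, be the probability weights proportional to $(1+|j-\lfloor N\log S\rfloor|)^{-2}$. They depend only on $Y_{1-k}^m$. Our block predictor is
\begin{align}\label{eq:Q}
Q=\frac1{|\cK|}\sum_{\beta\in\cK}\sum_{j\in\mathbb{Z}}\pi_j\,Q_{\beta,\exp(j/2N)}.
\end{align}

\begin{theorem}\label{thm:block}
For all $k\geq1$, $2k\leq m<N$ and $P\in\cP_k$,
\begin{align*}
&\E\big[-\log Q(Y_{m+1}^N|Y_{1-k}^m)\big]-\frac{N-m}{2}\log(2\pi e\sigma^2)\\
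&\qquad\leq16k^2\sum_{t=m}^{N-1}\frac1t+Ck\log N.
\end{align*}
\end{theorem}

We pass to a single sample by the averaging device of \cite{YB99}, in the form used for stationary processes in \cite{HJW23,HJW24}. Take $N=n-k+1$ and $m=\lceil N/2\rceil$. Factor $Q$ as $\prod_{t=m}^{N-1}Q_t(Y_{t+1}|Y_{1-k}^t)$, and apply each factor to the most recent observations:
\begin{align}\label{eq:avg}
\bar Q(y|Y^n)=\frac1{N-m}\sum_{t=m}^{N-1}Q_t(y|Y_{n-t-k+1}^n).
\end{align}

\begin{corollary}\label{cor:upper}
For all $k\geq1$, $n\geq5k$ and $P\in\cP_k$,
\begin{align*}
\E\,D\big(P_{Y_{n+1}|Y_{-\infty}^n}\,\|\,\bar Q(\cdot|Y^n)\big)\leq C\,\frac{k^2+k\log n}{n}.
\end{align*}
The same bound holds with $P_{Y_{n+1}|Y^n}$ in place of $P_{Y_{n+1}|Y_{-\infty}^n}$.
\end{corollary}

\begin{remark}
With $m=2k$, Theorem \ref{thm:block} bounds the cumulative logarithmic regret after the first $3k$ samples by $Ck^2\log N$. The block in \eqref{eq:avg} starts at $m\approx N/2$ instead, and this is what removes the logarithm from the term $k^2$.
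\end{remark}

\section{Lower Bounds}\label{sec:lower}

The two terms of the rate come from different systems. The logarithmic term comes from $\lfloor k/2\rfloor$ copies of the resonance in Section \ref{subsec:example}.

\begin{theorem}\label{thm:log}
There is an absolute constant $n_0$ such that, for $n\geq n_0$ and $2\leq k\leq\log n$,
\begin{align*}
\cE_n(k)\geq c\,\frac{k\log n}{n}-C\,\frac{k^2}{n}.
\end{align*}
\end{theorem}

The proof uses the information that the data carry about the frequencies. This information is small after $n$ samples and nearly maximal after a constant multiple of $n$ samples. By stationarity, an accurate predictor at time $n$ would not allow such an increase.

The quadratic term comes from strong, slowly varying oscillations. Learning their frequencies amounts to extrapolating a polynomial of degree about $k/2$. A quadratic dependence on the dimension was found earlier for regression on one trajectory of a marginally unstable system \cite{TFS24}.

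\begin{theorem}\label{thm:quad}
Let $k\geq2$, $r=\lfloor k/2\rfloor$ and $n\geq3r$. Then
\begin{align*}
\cE_n(k)\geq\tfrac14\min\{1,r^2/n\}.
\end{align*}
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to absolute constants, the minimax excess risk of predicting a stationary linear Gaussian system with a scalar output and $k\geq2$ hidden states. The rate $(k^2+k\log n)/n$ holds without assumptions on stability margins, observability or noise levels. Three questions are not settled here.
\begin{itemize}
\item For $k=1$ we have only the upper bound $O((\log n)/n)$, since one state cannot produce a resonance at an unknown frequency.
\item The mixture \eqref{eq:Q} ranges over $n^{O(k)}$ polynomials. We do not know whether the rate can be attained in time polynomial in both $k$ and $n$.
\item Vector outputs and external inputs are not covered.
\end{itemize}

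\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the following three published results.

(F1) \cite{H83}, see also \cite{E17}. For each integer $r\geq1$, there is a polynomial $H$ of degree at most $r$ with $H(0)=1$, $H(1)=0$ and $|H(z)|\leq e^{2/r}$ for $|z|\leq1$.

(F2) \cite[Theorem 8]{CW01}. If $F$ is a polynomial of degree at most $d$ in a Gaussian vector and $\E|F|>0$, then $\Pr(|F|\leq x\,\E|F|)\leq Cd\,x^{1/d}$ for all $x>0$. Taking $C\geq1$ and integrating the tail gives
\begin{align}\label{eq:CW}
\E\log|F|\geq\log\E|F|-d\big(1+\log(Cd)\big).
\end{align}

(F3) \cite[Section 2.8]{S75}. Let $\Delta$ be the forward difference. For $0\leq j<m$, the polynomials $T_j(x)=j!\,\Delta^j\big[\binom xj\binom{x-m}j\big]$ have degree $j$ and are orthogonal on $\{0,\ldots,m-1\}$. Their squared norms are $m\prod_{i=1}^j(m^2-i^2)/(2j+1)$.

\subsection*{A.1 Proof of Lemma \ref{lem:poly}}

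Apply (F1) with $r=\lfloor t/(l+q)\rfloor\geq t/(2(l+q))$, and set
\begin{align*}
g(z)=\prod_{j=1}^q\frac{H(\zeta_jz)}{1-\zeta_jz}\prod_{i=1}^lH(\bar z_iz).
\end{align*}
Since $H(1)=0$, this is a polynomial that vanishes at each $z_i$. It has degree at most $(l+q)r\leq t$, and $g(0)=1$. On the unit circle, $|g\beta|^2\leq e^{4(l+q)/r}\leq e^{8(l+q)^2/t}$.

\subsection*{A.2 Proof of Lemma \ref{lem:det}}

\emph{Step 1: exponential regressors.} Let $\omega=(\omega_1,\ldots,\omega_k)$ have entries that are distinct modulo $2\pi$. Let $E_t$ be the $t\times k$ matrix with entries $e^{is\omega_l}$, and put $D_t(\omega)=\det(E_t^*\Gamma_t^{-1}E_t)$. This is positive for $t\geq k$. We claim that
\begin{align}\label{eq:krig}
\frac{\det\Gamma_{t+1}\,D_{t+1}}{\det\Gamma_t\,D_t}=\min\gamma^*\Gamma_{t+1}\gamma,
\end{align}
where the minimum is over $\gamma\in\mathbb{C}^{t+1}$ with $\gamma_{t+1}=1$ and $\gamma^*E_{t+1}=0$.

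To see this, let $\tilde E=M_tE_t$, let $\varphi$ be the last row of $M_{t+1}E_{t+1}$, and write $\gamma=M_{t+1}^\top d$. The objective becomes $\|d\|^2$. The first constraint says that $d_{t+1}=\tau$, where $\tau^2=\det\Gamma_{t+1}/\det\Gamma_t$. The second says that $(d_1^t)^*\tilde E=-\tau\varphi$. Hence the minimum is
\begin{align*}
\tau^2\big(1+\varphi(\tilde E^*\tilde E)^{-1}\varphi^*\big)=\tau^2D_{t+1}/D_t,
\end{align*}
which proves \eqref{eq:krig}.

Associate with $\gamma$ the polynomial $g(z)=\sum_s\bar\gamma_sz^{t+1-s}$. The constraints read $g(0)=1$ and $g(e^{-i\omega_l})=0$ for all $l$. Since $\beta$ is real, $\gamma^*\Gamma_{t+1}\gamma$ is the mean of $|g\beta|^2$ over the unit circle. Lemma \ref{lem:poly} thus gives
\begin{align}\label{eq:growth}
\det\Gamma_{t_2}D_{t_2}(\omega)\leq e^{\kappa}\det\Gamma_{t_1}D_{t_1}(\omega),
\end{align}
where $\kappa=8(k+q)^2\sum_{t=t_1}^{t_2-1}1/t$.

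\emph{Step 2: the complexified process.} Let $Y^{\mathbb C}=(Y'+iY'')/\sqrt2$, where $Y'$ and $Y''$ are independent copies of $Y$. Then $Y_t^{\mathbb C}=\int e^{it\omega}\,dZ(\omega)$ for a circular complex Gaussian random measure $Z$. Its control measure $\mu$ is the spectral measure of $Y$.

For $U=\{u_1<\cdots<u_k\}\subset\{1,\ldots,t\}$, let $F_U(Y)$ be the minor of $M_tV_t$ with rows in $U$. The Cauchy--Binet formula gives $\det G_t=\sum_UF_U(Y)^2$.

Put $\varphi_u(\omega)=\sum_s[M_t]_{u,s}e^{is\omega}$. For $Y^{\mathbb C}$, the $(u,j)$ entry of $M_tV_t$ is $\int\varphi_u(\omega)e^{-ij\omega}\,dZ$. So $F_U(Y^{\mathbb C})$ is a linear combination of products of $k$ integrals against $Z$. The corresponding combination of tensor products of the integrands is
\begin{align*}
\mathcal{V}(\omega)\prod_{l=1}^k\varphi_{u_l}(\omega_l),\qquad\mathcal{V}(\omega)=\det[e^{-ij\omega_l}]_{l,j=1}^k.
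\end{align*}
By Wick's formula for circular variables, $\E|F_U(Y^{\mathbb C})|^2$ is $k!$ times the squared $L^2(\mu^{\otimes k})$ norm of the symmetrization of this function. As $\mathcal{V}$ is antisymmetric, the symmetrization is $\mathcal{V}(\omega)\det[\varphi_{u_j}(\omega_l)]/k!$.

Define $\Lambda_t^{\mathbb C}=\det\Gamma_t\sum_U\E|F_U(Y^{\mathbb C})|^2$. A second use of the Cauchy--Binet formula yields
\begin{align*}
\Lambda_t^{\mathbb C}=\frac1{k!}\int\det\Gamma_t\,D_t(\omega)\,|\mathcal{V}(\omega)|^2\,d\mu^{\otimes k}(\omega).
\end{align*}
The factor $\mathcal{V}$ vanishes when two frequencies coincide. Therefore \eqref{eq:growth} implies $\Lambda_{t_2}^{\mathbb C}\leq e^\kappa\Lambda_{t_1}^{\mathbb C}$.

\emph{Step 3: the real process.} Each minor is a homogeneous polynomial of degree $k$ in $k^2$ jointly Gaussian entries. We may thus write
\begin{align*}
F_U(Y)=\sum_{|\alpha|=k}f_\alpha\xi^\alpha,
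\end{align*}
where $\xi$ is standard normal in $\R^d$ and $d\leq k^2$. The minor $F_U(Y^{\mathbb C})$ is the same polynomial in a standard complex normal vector, so $\E|F_U(Y^{\mathbb C})|^2=\sum_\alpha\alpha!f_\alpha^2$.

Projection on the Hermite polynomials of degree $k$ shows that $\E F_U(Y)^2\geq\sum_\alpha\alpha!f_\alpha^2$. In the other direction, the Cauchy--Schwarz inequality gives
\begin{align*}
F_U(Y)^2\leq\frac{\|\xi\|^{2k}}{k!}\sum_\alpha\alpha!f_\alpha^2.
\end{align*}
Moreover, $\E\|\xi\|^{2k}/k!\leq(k^2+2k)^k/k!\leq(e(k+2))^k$. Hence
\begin{align*}
\Lambda_t^{\mathbb C}\leq\E\Lambda_t\leq(e(k+2))^k\Lambda_t^{\mathbb C}.
\end{align*}
Finally, $\E\log\Lambda_{t_2}\leq\log\E\Lambda_{t_2}$ by Jensen's inequality. Since $\Lambda_{t_1}$ is a nonnegative polynomial of degree $2k$, \eqref{eq:CW} gives $\E\log\Lambda_{t_1}\geq\log\E\Lambda_{t_1}-Ck\log(2k)$. Combining these bounds with Step 2 proves the lemma.

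\subsection*{A.3 Proof of Lemma \ref{lem:net}}

We have $|\cK|\leq(2\epsilon^{-2}+1)^{2k}$ and $k\leq N$, which gives the first claim.

Put $\rho=1-\epsilon$. Obtain $\zeta_j'$ from $\rho\zeta_j$ by rounding the real and imaginary parts toward zero to multiples of $\epsilon^2$. This operation commutes with conjugation, so $\beta=\prod_j(1-\zeta_j'z)$ belongs to $\cK$. Also, $|\zeta_j'|\leq\rho$ and $|\zeta_j'-\rho\zeta_j|\leq2\epsilon^2$. For $|z|=1$ we have $|1-\zeta_j'z|\geq\epsilon$, and hence
\begin{align*}
|1-\rho\zeta_jz|\leq(1+2\epsilon)|1-\zeta_j'z|.
\end{align*}
For $|w|\leq1$,
\begin{align*}
|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\geq0.
\end{align*}
Thus $|b|^2\leq[(1+2\epsilon)^2/\rho]^k|\beta|^2\leq e^{6k\epsilon}|\beta|^2$, because $\epsilon\leq1/2$.

\subsection*{A.4 Proof of Lemma \ref{lem:scale}}

Choosing $\theta=\theta_0$ gives $S\leq\|W^{k+1}\|^2$. Since $|b|\leq2^k$ on the unit circle, $\E S\leq(k+1)4^k\sigma^2$. Therefore $\E\log^+(S/\sigma^2)\leq Ck$.

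For the lower tail, note that
\begin{align*}
S=\frac{\det[V_{k+1},\,Y^{k+1}]^2}{\det(V_{k+1}^\top V_{k+1})}
=(Y_{k+1}-\hat Y)^2\frac{\det(V_k^\top V_k)}{\det(V_{k+1}^\top V_{k+1})},
\end{align*}
where $\hat Y=(Y_k,\ldots,Y_1)V_k^{-1}Y^k$. The second equality is the Schur complement formula.

Given $Y_{1-k}^k$, the variable $Y_{k+1}-\hat Y$ is normal with variance at least $\sigma^2$. For $\xi\sim\cN(0,1)$ and any $x$, we have $\E\log(\xi+x)^2\geq\E\log\xi^2>-2$. Lemma \ref{lem:det} with $\beta=1$, $q=0$, $t_1=k$ and $t_2=k+1$ bounds the expected logarithm of the ratio of determinants. We obtain $\E\log(S/\sigma^2)\geq-Ck^2$. The identity $|\log x|=2\log^+x-\log x$ completes the proof.

\subsection*{A.5 Proof of Theorem \ref{thm:block}}

Choose $\beta$ by Lemma \ref{lem:net}. Let $j_0=\lceil N\log\sigma^2\rceil+6$ and $s^2=e^{j_0/N}$. Then
\begin{align*}
\sigma^2|b|^2\leq s^2|\beta|^2,\qquad s^2\leq e^{7/N}\sigma^2.
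\end{align*}
The covariance matrix of $W^N$ is therefore at most $s^2\Gamma_N$. Consequently, the entries $\tilde w_t=\tilde y_t-\theta_0^\top\tilde v_t$ of $M_NW^N$ satisfy $\E\tilde w_t^2\leq s^2$.

Evaluating the Gaussian integral of \eqref{eq:lik} against \eqref{eq:prior} gives
\begin{align*}
-2\log Q_{\beta,s}={}&(N-m)\log(2\pi s^2)+\log\frac{\det\Gamma_N}{\det\Gamma_m}\\
&+\log\frac{\det(G_m/m+G_N-G_m)}{\det(G_m/m)}+\frac{\min_\theta J(\theta)}{s^2},
\end{align*}
where
\begin{align*}
J(\theta)=\frac{(\theta-\hat\theta)^\top G_m(\theta-\hat\theta)}{m}+\sum_{t=m+1}^N(\tilde y_t-\theta^\top\tilde v_t)^2.
\end{align*}
The two determinant terms add up to at most $\log(\Lambda_N/\Lambda_m)+k\log m$. The vector $M_mV_m(\hat\theta-\theta_0)$ is an orthogonal projection of $(\tilde w_1,\ldots,\tilde w_m)^\top$. Hence $\E J(\theta_0)\leq(1+N-m)s^2$. Lemma \ref{lem:det} with $q=k$ now yields
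\begin{align*}
\E[-\log Q_{\beta,s}]\leq{}&\frac{N-m}2\log(2\pi e\sigma^2)\\
&+16k^2\sum_{t=m}^{N-1}\frac1t+Ck\log N.
\end{align*}

It remains to account for the weights in $Q\geq\pi_{j_0}Q_{\beta,s}/|\cK|$. We have $\sum_j(1+|j|)^{-2}<3$ and
\begin{align*}
|j_0-\lfloor N\log S\rfloor|\leq8+N|\log(S/\sigma^2)|.
\end{align*}
By Jensen's inequality and Lemma \ref{lem:scale},
\begin{align*}
\E\log(1/\pi_{j_0})\leq\log3+2\log(9+CNk^2)\leq C\log N.
\end{align*}
Together with $\log|\cK|\leq Ck\log N$, this proves the theorem.

\subsection*{A.6 Proof of Corollary \ref{cor:upper}}

For $n\geq5k$ we have $m\geq2k$, $N-m\geq2n/5$ and $\sum_{t=m}^{N-1}1/t\leq1$. Convexity of $-\log$ and stationarity give
\begin{align*}
\E[-\log\bar Q(Y_{n+1}|Y^n)]\leq\frac{\E[-\log Q(Y_{m+1}^N|Y_{1-k}^m)]}{N-m}.
\end{align*}
The first risk in the corollary is the left side minus $\frac12\log(2\pi e\sigma^2)$, so Theorem \ref{thm:block} applies. The second risk is the left side minus $\frac12\log(2\pi es_n^2)$, and $s_n^2\geq\sigma^2$.

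\subsection*{A.7 Proof of Theorem \ref{thm:log}}

Throughout, $n$ exceeds a sufficiently large absolute constant.

\emph{Step 1: the family.} Put
\begin{gather*}
r=\lfloor k/2\rfloor,\quad L=\sqrt n,\quad\nu=\lfloor n^{1/4}\rfloor,\\
\lambda=e^{-1/L},\qquad\alpha=\Big(\frac{\log n}{4nL}\Big)^{1/2}.
\end{gather*}
Divide the frequencies $\pi i/(r\nu+1)$, $1\leq i\leq r\nu$, into $r$ groups of size $\nu$. Let $J=(\omega_1,\ldots,\omega_r)$ contain one frequency from each group, chosen uniformly and independently. Let $P_J$ be the centered stationary Gaussian law with covariance
\begin{align*}
\mathbf{1}_{\{u=0\}}+\alpha\lambda^{|u|}\sum_{j=1}^r\cos\omega_ju.
\end{align*}
Then $P_J\in\cP_k$. Indeed, take $r$ independent planar states, each evolving by $\lambda$ times the rotation through $\omega_j$, with noise covariance $\alpha(1-\lambda^2)\mathbf{I}_2$. Observe the sum of their first coordinates in unit white noise.

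Let $\Sigma_{J,T}$ be the covariance matrix of $Y^T$ under $P_J$. Since $r\alpha\sum_u\lambda^{|u|}\leq r\alpha(2L+1)\leq1$, we have
\begin{align}\label{eq:cond}
\mathbf{I}\preceq\Sigma_{J,T}\preceq2\mathbf{I},\qquad1\leq\sigma^2\leq s_n^2\leq1+r\alpha\leq2.
\end{align}

\emph{Step 2: Frobenius norms.} Take $d\leq2r$ distinct frequencies $\eta_i$ from the grid and signs $\varepsilon_i$. Let $\Xi$ be the $T\times T$ Toeplitz matrix generated by $\alpha\lambda^{|u|}\sum_i\varepsilon_i\cos\eta_iu$, where $T\geq n$. Then
\begin{align*}
\|\Xi\|_F^2&=\frac{T\alpha^2}2\sum_{i,l}\varepsilon_i\varepsilon_l\big[K(\eta_i-\eta_l)+K(\eta_i+\eta_l)\big],\\
K(\omega)&=\sum_{|u|<T}(1-|u|/T)\lambda^{2|u|}\cos\omega u.
\end{align*}
Keeping only the terms with $|u|\leq L$ shows that $K(0)\geq L/15$, and $K(0)\leq\coth(1/L)\leq2L$.

The coefficients of $K$ decrease from one as $|u|$ grows. Summation by parts therefore gives $|K(\omega)|\leq1/|\sin(\omega/2)|$. This is at most $r\nu+1$ at every nonzero argument above. Since $d(r\nu+1)\leq L/60$, we obtain
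\begin{align}\label{eq:frob}
\tfrac1{60}\,T\alpha^2Ld\leq\|\Xi\|_F^2\leq2\,T\alpha^2Ld.
\end{align}

\emph{Step 3: information.} Write $I_T=I(J;Y^T)$. For $\Sigma\succeq\mathbf{I}$, we have $D(\cN(0,\Sigma)\|\cN(0,\mathbf{I}))\leq\|\Sigma-\mathbf{I}\|_F^2/4$. So \eqref{eq:frob} gives
\begin{align}\label{eq:In}
I_n\leq\tfrac18\,r\log n.
\end{align}

Now take $T=11520\,n$, and let $p_J$ be the density of $Y^T$ under $P_J$. Let $\chi_i$ be the eigenvalues of $\Sigma_{J,T}^{-1}\Sigma_{J',T}$. By \eqref{eq:cond}, they lie in $[1/2,2]$. There, $|\log\chi|\geq|\chi-1|/2$. Also, $\log\cosh x\geq x^2/3$ for $|x|\leq1$. Hence
\begin{align*}
-\log\int\sqrt{p_Jp_{J'}}&=\frac12\sum_i\log\cosh\frac{\log\chi_i}2\\
&\geq\frac1{96}\sum_i(\chi_i-1)^2\\
&\geq\frac1{384}\|\Sigma_{J,T}-\Sigma_{J',T}\|_F^2.
\end{align*}
Suppose that $J$ and $J'$ differ in $l$ groups. By \eqref{eq:frob} with $d=2l$, the last expression is at least $(l\log n)/4\geq l\log\nu$. For independent $J$ and $J'$, it follows that $\E\int\sqrt{p_Jp_{J'}}\leq(2/\nu)^r$.

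We next use the standard cutoff rate bound \cite{Ga68}. Let $\imath=\log(p_J(Y^T)/\bar p(Y^T))$, where $\bar p$ is the mixture density. By Jensen's inequality,
\begin{align*}
\E\int\sqrt{p_Jp_{J'}}=\E\Big[\big(\E[e^{-\imath/2}|Y^T]\big)^2\Big]\geq e^{-I_T}.
\end{align*}
Thus $I_T\geq r\log(\nu/2)\geq\frac15r\log n$. With \eqref{eq:In}, this gives
\begin{align}\label{eq:gap}
\frac{I_T-I_n}{T-n}\geq c\,\frac{k\log n}{n}.
\end{align}

\emph{Step 4: from information to prediction.} The mixture of the laws $P_J$ is stationary, so $h(Y_{t+1}|Y^t)$ is nonincreasing in $t$. Therefore
\begin{align*}
(T-n)\,h(Y_{n+1}|Y^n)&\geq h(Y^T)-h(Y^n)\\
&\geq I_T-I_n+\frac{T-n}2\,\E\log(2\pi e\sigma^2).
\end{align*}
Here $\sigma^2$, $s_n^2$ and $\mu_n$ refer to $P_J$. Let $\hat y$ be any predictor, and let $\check y$ be $\hat y$ clipped to $[-1/2,1/2]$. Comparison with the density of $\cN(\check y,1)$ gives
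\begin{align*}
2h(Y_{n+1}|Y^n)\leq\log2\pi+\E s_n^2+\E(\check y-\mu_n)^2.
\end{align*}
Combining the last two displays, we get
\begin{align}\label{eq:key}
\E(\check y-\mu_n)^2\geq2\,\frac{I_T-I_n}{T-n}-\E[s_n^2-1-\log\sigma^2].
\end{align}

To bound the last term, apply Lemma \ref{lem:poly} with $\beta=b$, $q=k$, $l=0$ and $t=n-k$. The variables $W_{k+1},\ldots,W_n$ are functions of $Y^n$. So the real part of $g(B)W_{n+1}$ is the error of a linear predictor of $Y_{n+1}$ from $Y^n$. Hence $s_n^2\leq\sigma^2e^{8k^2/(n-k)}$, and $s_n^2-\sigma^2\leq Ck^2/n$. By \eqref{eq:cond}, we also have $\sigma^2-1-\log\sigma^2\leq(r\alpha)^2\leq k^2/n$.

It remains to remove the clipping. If $|\mu_n|\leq1/2$, then
\begin{align*}
(\check y-\mu_n)^2\leq2\min\{1,(\hat y-\mu_n)^2/s_n^2\}.
\end{align*}
Otherwise, $(\check y-\mu_n)^2\leq16\mu_n^4$. Under $P_J$, $\mu_n$ is centered normal with variance $1+r\alpha-s_n^2\leq r\alpha$. Thus $\E\mu_n^4\leq3k^2/n$.

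Substituting these bounds and \eqref{eq:gap} into \eqref{eq:key} shows that the risk of $\hat y$, averaged over $J$, is at least $c(k\log n)/n-Ck^2/n$.

\subsection*{A.8 Proof of Theorem \ref{thm:quad}}

\emph{Step 1: the family.} Fix $0<\omega_1<\cdots<\omega_r<\pi$. For small $\delta>0$ and $u=(u_0,\ldots,u_{r-1})^\top$ with $\|u\|\leq\delta^{-1/2}$, put $x=z+z^{-1}$ and
\begin{align*}
a_u(z)=z^r\Big\{\prod_{j=1}^r(x-2\cos\omega_j)+\delta\sum_{i=0}^{r-1}u_ix^i\Big\}.
\end{align*}
This is a real polynomial in $z$ of degree $2r$, with $a_u(0)=1$. For small $\delta$, the expression in braces has $r$ simple zeros $x\in(-2,2)$. So the zeros of $a_u$ are simple and lie on the unit circle. As $\delta\to0$, they tend to $e^{\pm i\omega_j}$ uniformly in $u$.

Let $\rho=1-\delta^2$. The equation $a_u(\rho B)Y_t=e_t$, with unit Gaussian white noise $e_t$, defines a stationary law in $\cP_k$ with $s_n^2=1$. Its spectral density is a product of $2r$ factors of the form $|1-\rho e^{i(\omega-\eta)}|^{-2}$. Each factor, multiplied by $\delta^2(1+\rho)$, is a Poisson kernel. Hence the spectral measure of $\delta Y$ converges weakly, uniformly in $u$, to a symmetric measure with positive masses exactly at the points $\pm\omega_j$.

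The limit is the spectral measure of a Gaussian process
\begin{align*}
X_t=\sum_{j=1}^rR_j\cos(\omega_jt+\phi_j),
\end{align*}
where the phases $\phi_j$ are independent and uniform, and $R_j>0$ almost surely. In particular, the covariance matrix of $\xi=\delta Y^{2r}$ converges uniformly in $u$ to the nonsingular covariance matrix of $X^{2r}$.

\emph{Step 2: the limit experiment.} Put $Z_t=a_0(\rho B)Y_t$ for $2r<t\leq n$. The map from $Y^n$ to $(\xi,Z)$ is a bijection that does not depend on $u$. The model reads $Z_t+u^\top\psi_t=e_t$, where
\begin{align*}
\psi_t=\big(\delta(\rho B)^{r-i}(1+\rho^2B^2)^iY_t\big)_{i=0}^{r-1}
\end{align*}
depends only on $Y^{t-1}$. The density $p_{\delta,u}(\xi,Z)$ is thus the density of $\xi$ times the standard normal densities at the points $Z_t+u^\top\psi_t$. Moreover, $\mu_n$ equals $-u^\top\psi_{n+1}$ plus a statistic that does not involve $u$.

Let $\Pi=\cN(0,\tau^2\mathbf{I}_r)$. Bounding the supremum over $u$ by an average shows that $\cE_n(k)$ is at least the integral over $(\xi,Z)$ of
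\begin{align}\label{eq:inner}
\inf_{y\in\R}\int_{\|u\|\leq\delta^{-1/2}}\min\{1,(y+u^\top\psi_{n+1})^2\}\,p_{\delta,u}\,\Pi(du).
\end{align}

Fix $(\xi,Z)$ and let $\delta\to0$. The sequence $\delta Y_t$ solves $a_0(\rho B)(\delta Y_t)=\delta Z_t$ with initial values $\xi$. It therefore converges to the solution $X_t$ of $a_0(B)X_t=0$ with these initial values. Consequently, for $2r<t\leq n+1$,
\begin{align*}
\psi_t\to\psi_t^0=\big((B+B^{-1})^iX_{t-r}\big)_{i=0}^{r-1}.
\end{align*}
The densities $p_{\delta,u}$ are uniformly bounded and converge pointwise, and the loss is bounded and Lipschitz. So the integral in \eqref{eq:inner} converges uniformly in $y$.

By Fatou's lemma, $\cE_n(k)$ is at least the Bayes risk in the following limit experiment. The vector $\xi=X^{2r}$ is independent of $u\sim\Pi$. One observes $\xi$ and $Z_t=e_t-u^\top\psi_t^0$, and one estimates $u^\top\psi_{n+1}^0$. The posterior of this quantity is normal, with variance
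\begin{align*}
\chi_\tau=\sup_{w\neq0}\frac{(w^\top\psi_{n+1}^0)^2}{\tau^{-2}\|w\|^2+\sum_{t=2r+1}^n(w^\top\psi_t^0)^2}.
\end{align*}
A normal variable is at least one standard deviation away from any given point with probability greater than $1/4$. Hence $\cE_n(k)\geq\frac14\E\min\{1,\chi_\tau\}$.

The matrix $[(2\cos\omega_j)^i]$ is nonsingular. So the sequences $t\mapsto w^\top\psi_t^0$ form the span of the $r$ sinusoids in $X_{t-r}$, whose phases are again independent and uniform. Letting $\tau\to\infty$, we obtain
\begin{align}\label{eq:lev}
\cE_n(k)\geq\frac14\,\E\min\Big\{1,\ \sup_g\frac{g(n+1)^2}{\sum_{t=2r+1}^ng(t)^2}\Big\}.
\end{align}
Here $g$ ranges over the elements of the span of $\cos(\omega_jt+\phi_j)$, $1\leq j\leq r$, for which the denominator is nonzero.

\emph{Step 3: slow oscillations.} Take $\omega_j=\eta j$ and let $\eta\to0$. For fixed $t$,
\begin{align*}
\cos(\eta jt+\phi_j)&=\sum_{i=0}^{r-1}\frac{(\eta t)^i}{i!}\,\Phi_{i,j}+O(\eta^r),\\
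\Phi_{i,j}&=j^i\cos(\phi_j+i\pi/2).
\end{align*}
The determinant of $\Phi$ is analytic in the phases. It is nonzero when $\phi_j=0$ for $j\leq\lceil r/2\rceil$ and $\phi_j=\pi/2$ for the other $j$. In that case the even and odd rows form two disjoint blocks, which are Vandermonde matrices in $j^2$ up to nonzero row and column factors. Hence $\Phi$ is almost surely invertible.

Whenever $\Phi$ is invertible, the span contains a function equal to $t^i+O(\eta)$ on $\{1,\ldots,n+1\}$, for each $i<r$. By Fatou's lemma, \eqref{eq:lev} remains true with $g$ ranging over the nonzero polynomials of degree less than $r$.

Put $m=n-2r\geq r$. The formula in (F3) gives $T_j(m)=\prod_{i=1}^j(m+i)$. Expanding $g$ in the polynomials $T_j$, after a shift of the argument, shows that the supremum in \eqref{eq:lev} equals
\begin{align*}
\sum_{j=0}^{r-1}\frac{2j+1}m\prod_{i=1}^j\frac{m+i}{m-i}\geq\frac{r^2}m\geq\frac{r^2}n.
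\end{align*}
This proves the theorem.

\subsection*{A.9 Proof of Theorem \ref{thm:main}}

Since $n\geq3k^2\geq5k$, the last inequality is Corollary \ref{cor:upper}.

For the middle inequality, let $\hat y$ be the smallest median of $Q(\cdot|Y^n)$, and put $x=(\hat y-\mu_n)/s_n$. The probabilities of $(-\infty,\hat y]$ under $Q(\cdot|Y^n)$ and $\cN(\mu_n,s_n^2)$ differ by at least $\min\{1,|x|\}/3$. By Pinsker's inequality, the KL divergence is at least $\frac29\min\{1,x^2\}$.

For the first inequality, Theorem \ref{thm:quad} and $\lfloor k/2\rfloor\geq k/3$ give
\begin{align}\label{eq:k2}
\cE_n(k)\geq\frac{k^2}{36n}.
\end{align}
If $k>\log n$ or $n<n_0$, then $k\log n\leq Ck^2$, and \eqref{eq:k2} suffices. Otherwise, add a sufficiently large constant multiple of \eqref{eq:k2} to the bound of Theorem \ref{thm:log}. This gives $C\,\cE_n(k)\geq c\,(k^2+k\log n)/n$ and completes the proof.

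\end{document}
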